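# Near-Optimal Resource Allocation for OFDMA Computation Offloading with Many Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimizing mobile energy in an OFDMA system for *mobile-edge computation offloading* (MECO) is a mixed-integer problem. It contains the classical problem of minimum-power subchannel allocation. Existing methods are heuristic, need special channel structure, or rely on a duality gap that closes only when subchannels far outnumber users. This paper treats the regime in which the number of users may be any fixed fraction, less than one, of the number of subchannels. First, with $b$ nats of traffic per subchannel, it is NP-hard to approximate the minimum energy within a factor of order $e^{b/2}$. Next, this hardness is shown to disappear when the phases of the multipath taps are random. A polynomial-time algorithm then comes within a factor $1+\varepsilon$ of the integer optimum, with probability tending to one. Path losses, fairness weights and computing parameters may be adversarial. So may the tap magnitudes, subject to a mild condition on the delays of strong taps. The result covers independent Rayleigh subchannels as well as correlated multipath channels. The proof shows that a slight perturbation of the phases barely changes the optimal energy but scatters the optimal assignment. This produces a near-optimal fractional solution that can be rounded almost without loss.

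**Index Terms.** Mobile-edge computing, OFDMA, resource allocation, approximation scheme, smoothed analysis.

## I. Introduction

A mobile saves energy by offloading computation only if it is given enough good spectrum. You, Huang, Chae and Kim [1] determined how a base station should divide its radio resource for this purpose under TDMA, where the problem is convex. Under OFDMA each subchannel goes to a single user, and the problem becomes combinatorial. For that case they proposed a heuristic and evaluated it by simulation. This paper asks whether the OFDMA optimum can be approached in polynomial time, with a proof, when many users compete.

### A. Prior Work

Without local computing, the problem is the minimum-power allocation problem of Wong, Cheng, Letaief and Murch [2]. Common methods relax the assignment to time sharing [2], or first choose the number of subchannels per user and then assign them [1], [3].

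Consider $K$ users and $N$ subchannels. Yuan, Joung, Ho and Sun [4] proved NP-hardness. They also gave exact algorithms for special cases, such as a bounded number of distinct subchannel types. Liu and Dai [5] proved strong NP-hardness for every fixed ratio $N/K>1$, while the case $N=K$ is a matching problem.

Lagrangian methods are asymptotically optimal when a fixed set of users shares more and more subchannels [6], [7]. That argument does not extend to $K$ proportional to $N$ (see Remark 1). For this regime, Bistritz and Leshem [8] and Glazner and Leshem [9] obtained asymptotic optimality from random bipartite matchings. They consider rate or utility objectives, and their constructions give all users equally many subchannels. In energy minimization, choosing these numbers is a central difficulty, since a user's energy depends exponentially on its share. We know of no earlier approximation scheme for the energy problem with $K$ proportional to $N$, even for independent Rayleigh subchannels.

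Several tools are borrowed. The mixed adversarial and random model follows the idea of smoothed analysis [10]. The use of hypercontractivity to show that an optimizer is chaotic follows Chatterjee [11]. The rounding adapts swap rounding [12], with exchanges supplied by the Steinitz lemma as in integer programming [13]. The hardness proof uses a gadget of Lenstra, Shmoys and Tardos [14].

### B. Contribution and Organization

Assume $K\le(1-\kappa)N$ and at most $b$ nats of traffic per subchannel, where $\kappa>0$ and $b$ are arbitrary constants. The contributions are as follows.

- *Adversarial phases:* Approximating the minimum energy within $c_0e^{b/2}$ is NP-hard, for an absolute constant $c_0>0$ (Theorem 1).
- *Random phases:* For every $\varepsilon>0$, one linear program followed by rounding and matching attains $1+\varepsilon$ times the minimum energy with high probability (Theorem 2). This is the main result. The exponent of the running time does not depend on $\varepsilon$, and the algorithm needs no channel statistics.
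- *Structure:* Under random phases there is a near-optimal fractional allocation in which no transmission depends on any small set of subchannels (Propositions 2 and 3).

Sections II and III give the model and the problem. Sections IV and V treat adversarial and random phases, respectively. Section VI concludes and states the limitations. Most proofs are in the Appendix.

## II. System Model

### A. Multiple-Access and Local-Computing Model

The model is the OFDMA system with infinite cloud capacity of [1, Sec. VI-A]. Subchannels are indexed by $n\in\mathbb Z_N$, and each serves at most one user in the time slot. Data is measured in nats, divided by the time–bandwidth product of one subchannel.

User $k$ has $r_k>0$ units of data. Its deadline forces it to offload at least $q_k\in[0,r_k]$ units, called *mandatory*. The rest is *optional* and can be computed locally at weighted energy $c_k>0$ per unit.

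### B. Computation-Offloading Model

Sending a load $x$ on subchannel $n$ costs user $k$ the weighted energy $f(x)/g_{kn}$, where $f(x)=e^x-1$. The gain $g_{kn}$ absorbs the noise power, the slot duration and the fairness weight. We often use $x\le f(x)\le xe^x$.

### C. Channel Model

Write $\chi(t)=e^{-2\pi\mathrm i t/N}$. The gains come from a multipath channel:

$$
g_{kn}=\bar g_k|S_k(n)|^2,\qquad S_k(n)=\sum_{d\in\mathbb Z_N}a_{kd}\,e^{\mathrm i\theta_{kd}}\chi(nd),\qquad \sum_d a_{kd}^2=1. \tag{1}
$$

The tap at delay $d$ has magnitude $a_{kd}\ge0$, power $a_{kd}^2$ and phase $\theta_{kd}$. By Parseval's identity, $\bar g_k$ is the average of $g_{kn}$ over $n$.

In the *random-phase model*, all other parameters are fixed first. The phases are then drawn independently and uniformly.

The *order* of $d\in\mathbb Z_N$ is $N/\gcd(d,N)$. The channel is *$\Omega$-nonresonant* if, for each user, any two taps of power at least $1/\Omega$ have a delay difference of order at least $\Omega$. This excludes, for example, two strong taps exactly $N/2$ apart.

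## III. Multiuser MECO for OFDMA: Problem Formulation

In these units, Problem P4 of [1] reads

$$
\begin{aligned}
E^*=\min_{x_{kn}\ge0}\ &\sum_k\Big[\sum_n\frac{f(x_{kn})}{g_{kn}}+c_k\Big(r_k-\sum_nx_{kn}\Big)\Big]\\
\text{s.t. }\ &q_k\le\sum_nx_{kn}\le r_k\quad\text{for all }k,\\
&x_{kn}>0\text{ for at most one }k,\quad\text{for all }n.
\end{aligned}\tag{P1}
$$

Taking $q_k=r_k$ gives the minimum-power problem of [2], [4] with Shannon rates. We fix $\kappa\in(0,1)$ and $b\ge1$, and assume

$$
K\le(1-\kappa)N,\qquad \sum_kr_k\le bN. \tag{2}
$$

Individual tasks may be very large or very small, and the parameters $c_k,\bar g_k$ are unrestricted.

**Remark 1 (Time sharing is not tight).** Let $K=2N/3$, $q_k=r_k=b$ and $g_{kn}=1$. Time sharing costs $\frac32Kf(2b/3)$. In P1 at least half of the users have only one subchannel, so $E^*\ge\frac12Kf(b)$. The ratio is at least $e^{b/3}/3$ for every $N$. Thus the usual relaxation cannot certify near-optimality under (2).

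## IV. Multiuser MECO for OFDMA: Adversarial Phases

The following theorem is proved in Appendix A.

**Theorem 1 (Inapproximability).** *There is an absolute constant $c_0>0$ with the following property. For all fixed $\kappa\in(0,1)$ and $b\ge2$, it is NP-hard to approximate P1 within the factor $c_0e^{b/2}$ under (2). This holds even if $q_k=r_k$ for all $k$ and $N$ is prime.*

Every positive gain matrix has the form (1), and for prime $N\ge\Omega$ every channel is $\Omega$-nonresonant. The hard instances therefore satisfy every assumption of the next section except the randomness of the phases.

## V. Multiuser MECO for OFDMA: Random Phases

Fix $\varepsilon\in(0,1)$ and define the constants

$$
b_1=4b/\kappa,\qquad p=\varepsilon e^{-b_1},\qquad \lambda=p\kappa/12,\qquad b_2=1+b/\lambda .
$$

With $L=\ln N$, define also

$$
\Gamma=12L,\qquad x_{\max}=2\ln L,\qquad \alpha=e^{-(\ln L)^2},\qquad \tau=L^{-3/5}.
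$$

Throughout, $N$ is large in terms of $(\varepsilon,\kappa,b)$, and implied constants depend only on these three numbers.

### A. Packets, Formats and Plans

First *reduce* the instance. If $c_k\Gamma\bar g_k\le1$, commit the optional data of user $k$ to local computing and set $r_k=q_k$. Remove users left with no data.

Next, cut the mandatory data into $Q'_k=\lceil q_k/\varepsilon\rceil$ equal packets and the optional data into $Q''_k=\lceil(r_k-q_k)/\varepsilon\rceil$ equal packets. Put $Q_k=Q'_k+Q''_k$, so that $1\le Q_k\le2+r_k/\varepsilon$. A *packet allocation* is a feasible point of P1 that splits no packet. In it, user $k$ uses at most $Q_k$ subchannels.

**Lemma 1.** *Let $\mathcal E$ be the event that $g_{kn}\le\Gamma\bar g_k$ for all $k,n$.*

1. *$\Pr(\mathcal E)\ge1-4/N$.*
2. *On $\mathcal E$, the reduction lowers the optimum by exactly the committed energy. The reduced instance satisfies $E^*\ge W/\Gamma$, where $W=\sum_kr_k/\bar g_k$.*
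3. *Some packet allocation has energy at most $e^{2\varepsilon}E^*$.*

Lemma 1 is proved in Appendix B. By part 2, it suffices to approximate the reduced instance, to which all notation now refers.

The packets sent on one subchannel form a *block*. Its *format* $j$ is the nonzero vector $v_j\in\mathbb Z_{\ge0}^2$ counting its mandatory and optional packets. Its load is denoted by $x_j$. Let $\mathcal F_k$ be the set of formats of user $k$ with $v_j\le(Q_k',Q_k'')$ and $x_j\le x_{\max}$. Formats of different users are regarded as distinct.

When there are at least two packets of a kind, each has size above $\varepsilon/2$. Hence the entries of $v_j$ are at most $B=\lceil2x_{\max}/\varepsilon\rceil$, and $|\mathcal F_k|\le J=(B+1)^2$. Put $P=(4B+1)^2$. Both $J$ and $P$ are $O((\ln L)^2)$.

A *plan* of user $k$ is a nonnegative integer vector $(m_j)_{j\in\mathcal F_k}$ of block counts. It must carry exactly $Q'_k$ mandatory packets and at most $Q_k''$ optional ones. Let $\mathcal M_k$ be the convex hull of the plans. Since $f(x_j)\le L^2x_j$,

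$$
\sum_{j\in\mathcal F_k}f(x_j)m_j\le L^2r_k\ \ \text{on }\mathcal M_k,\qquad \sum_{j\in\mathcal F_k}f(x_j)\le JL^2\min\{r_k,x_{\max}\}. \tag{3}
$$

Plans correspond to paths in an acyclic graph whose $O(N^2)$ vertices record the numbers of packets sent so far. Thus $\mathcal M_k$ is the image of a flow polytope of polynomial size. Any of its points can be decomposed into polynomially many plans in polynomial time.

### B. Resource-Allocation Policy

Let $G_k$ be the $\lceil\lambda N\rceil$-th smallest gain of user $k$. As long as more than $\lambda N$ subchannels are free, one of them offers user $k$ a gain of at least $G_k$. The relaxation therefore lets a block *float*, without a specified subchannel, at the price $f(x_j)/G_k$:

$$
\begin{aligned}
Z=\min_{\bar m,\,y}\ &\sum_k\Big\{c_k\Big(r_k-\sum_{j\in\mathcal F_k}x_j\bar m_j\Big)+\sum_{j\in\mathcal F_k}f(x_j)\Big[\sum_n\frac{y_{jn}}{g_{kn}}+\frac{\bar m_j-\sum_ny_{jn}}{G_k}\Big]\Big\}\\
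\text{s.t. }\ &(\bar m_j)_{j\in\mathcal F_k}\in\mathcal M_k,\qquad \sum_j\bar m_j\le(1-2\lambda)N,\\
&\sum_ny_{jn}\le\bar m_j,\qquad\sum_jy_{jn}\le1,\qquad 0\le y_{jn}\le\alpha\bar m_j .
\end{aligned}\tag{P2}
$$

The last constraint is the essential one. It forces the placed blocks of each format to be *spread* over many subchannels. Plans are then sampled using the next lemma, proved in Appendix C.

**Lemma 2.** *Given $\bar m\in\mathcal M_k$, one can sample in polynomial time a plan $m$ such that $\mathbb Em=\bar m$ and, for every real vector $w$,*

$$
\operatorname{Var}\Big(\sum_jw_jm_j\Big)\le2P\sum_jw_j^2\bar m_j .
$$

**Algorithm 1: Spread Relaxation and Matching.**

- **Step 1** [Relax]: Reduce the instance and solve P2.
- **Step 2** [Round]: Draw a plan for each user independently, by Lemma 2.
- **Step 3** [Match]: If there are at most $N$ blocks, assign them to distinct subchannels by a minimum-cost matching with costs $f(x_j)/g_{kn}$.
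- **Step 4** [Repeat]: Run Steps 2–3 a total of $N$ times and return the best allocation. If none was found, give each user one subchannel for its mandatory data.

The running time is polynomial, with an absolute exponent. Real coefficients may be rounded to any desired relative precision.

**Theorem 2 (Near-Optimality under Random Phases).** *Fix $\varepsilon,\kappa\in(0,1)$ and $b\ge1$. There are constants $\Omega,N_0,C$, depending only on $(\varepsilon,\kappa,b)$, such that the following holds. Consider any $\Omega$-nonresonant instance of the random-phase model that satisfies (2) and has $N\ge N_0$. With probability at least $1-C(\ln N)^{-1/10}$, Algorithm 1 returns a feasible point of P1 whose energy is at most $e^{6\varepsilon}$ times the optimum.*

Instances with bounded $N$ can be solved by enumerating the assignments. After rescaling $\varepsilon$, one therefore obtains a polynomial-time $(1+\varepsilon)$-approximation for all $N$, with success probability at least $1-\varepsilon$.

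### C. Performance Analysis

The proof combines three propositions with a lemma on fades. The first proposition, proved in Appendix D, says that spread solutions round well.

**Proposition 1 (Rounding).** *Fix gains with all $G_k>0$ for which P2 is feasible. With probability at least $1-(1-\varepsilon/4)^N$, Algorithm 1 returns an allocation of energy at most*

$$
(1+\varepsilon)\Big(Z+L^3\sqrt\alpha\sum_k\frac{r_k}{G_k}\Big).
$$

It remains to show that the spread constraint costs little. Define the floored inverse gains

$$
h_{kn}=\frac1{\max\{g_{kn},\tau\bar g_k\}} .
$$

The *$h$-energy* of an allocation is its energy with $1/g_{kn}$ replaced by $h_{kn}$. Let $V(\theta)$ be the least $h$-energy of a packet allocation at phases $\theta$. Lemma 1 gives $V(\theta)\le e^{2\varepsilon}E^*$. Call user $k$ *weak* if $G_k<\tau\bar g_k$.

The second proposition, proved in Appendix E, turns a sufficiently varied family of good allocations into a solution of P2.

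**Proposition 2 (From Variety to Spread).** *Fix gains in $\mathcal E$ with all $G_k>0$. Consider a probability distribution on packet allocations of $h$-energy at most $Y$. Let $\pi_{kn}$ be the probability that user $k$ uses subchannel $n$. Then P2 is feasible, and*

$$
Z\le(1+\varepsilon)Y+e^{b_2}\sum_{k\text{ weak}}\frac{r_k}{G_k}+\frac{L^3}{\sqrt\alpha}\sum_k\frac{\|\pi_k\|_2}{Q_k}\,\frac{r_k}{G_k}.
$$

The third proposition, proved in Appendix F, supplies such a family. It consists of the optimal allocations for slightly perturbed phases.

**Proposition 3 (Chaos of the Optimum).** *There are functions $\xi_k(\theta)\ge0$ with $\mathbb E\xi_k^2\le\exp(-L^{1/10}/2)$ such that the following holds with probability $1-O(L^{-1/10})$ over $\theta$. Some distribution on packet allocations of $h$-energy at most $e^\varepsilon V(\theta)$ satisfies $\|\pi_k\|_2\le2Q_k\xi_k(\theta)$ for all $k$.*

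Finally, the floating price must be controlled. The next lemma, proved in Appendix G, is the only place where nonresonance is used.

**Lemma 3 (Wide Fades Are Rare).** *For every $\lambda\in(0,1)$ there are constants $\Omega$ and $C_\lambda$ such that every user of an $\Omega$-nonresonant channel satisfies*

$$
\Pr(G_k<x\bar g_k)\le C_\lambda x^3\qquad\text{for all }x>0 .
$$

*Proof of Theorem 2.* Lemma 3 shows that $G_k>0$ almost surely. Integrating its tail bound gives

$$
\mathbb E(\bar g_k/G_k)^2=O(1),\qquad \mathbb E\big[(\bar g_k/G_k)\,\mathbf 1\{k\text{ weak}\}\big]=O(\tau^2).
$$

Collect the error terms of Propositions 1 and 2 in

$$
D=\sum_k\frac{r_k}{G_k}\Big(L^3\sqrt\alpha+e^{b_2}\mathbf 1\{k\text{ weak}\}+\frac{2L^3}{\sqrt\alpha}\,\xi_k\Big).
$$

By the Cauchy–Schwarz inequality,

$$
\mathbb ED=W\cdot O\big(L^3\sqrt\alpha+\tau^2+L^3\alpha^{-1/2}e^{-L^{1/10}/4}\big)=O(WL^{-6/5}).
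$$

Markov's inequality gives $D\le\varepsilon W/\Gamma$ with probability $1-O(L^{-1/5})$.

Suppose this event, $\mathcal E$, and the events of Propositions 1 and 3 all occur. Then $D\le\varepsilon E^*$ by Lemma 1. Proposition 2 applies with $Y=e^\varepsilon V(\theta)\le e^{3\varepsilon}E^*$. The returned energy is therefore at most

$$
(1+\varepsilon)\big[(1+\varepsilon)e^{3\varepsilon}E^*+\varepsilon E^*\big]\le e^{6\varepsilon}E^* .
$$

The total failure probability is $O(L^{-1/10})$. ∎

### D. Special Cases

Random tap magnitudes are handled by conditioning on them, provided the phases are independent of them. Theorem 2 then covers the following models, with success probability tending to one.

1. *Independent Rayleigh subchannels,* the channel model simulated in [1]. The $N$ taps are i.i.d. complex Gaussian. With probability tending to one, no tap has power $1/\Omega$ or more, so nonresonance holds vacuously.
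2. *Delay spread at most $N/\Omega$.* Every nonzero delay difference has order at least $\Omega$. Any power-delay profile and any law of the magnitudes are allowed, including Rayleigh, Rician and Nakagami taps.
3. *Prime $N$.* Both the delays and the magnitudes are unrestricted.

**Remark 2 (More users than subchannels).** Apart from a union bound in Lemma 1, the bound on $K$ serves only to limit the number of transmitting users. Suppose $K=O(N)$, and restrict both $E^*$ and $V$ to allocations in which at most $(1-\kappa)N$ users transmit, assuming one exists. The same proof shows that Algorithm 1 comes within $e^{6\varepsilon}$ of this restricted optimum.

## VI. Conclusion

With many users, the complexity of OFDMA energy minimization depends on how the multipath phases are chosen. If an adversary chooses them, an approximation factor exponential in the traffic load is unavoidable unless P = NP. If they are random, a polynomial-time approximation scheme exists.

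The guarantee is asymptotic. The proof gives an extremely large $N_0$, and no claim is made about performance at practical sizes. Finite cloud capacity, resonant strong taps, and the unrestricted optimum for $K/N\to1$ or $K>N$ remain open.

## Appendix

### A. Proof of Theorem 1

Petrank [15] proved the following for some absolute constants $\delta_0>0$ and $\Delta_0$. Consider 3-dimensional matching on three sets of size $t$, with each element in at most $\Delta_0$ triples. It is NP-hard to distinguish instances with a perfect matching from those in which every matching has at most $(1-\delta_0)t$ triples. We may assume that every element lies in some triple.

Put $s=\lfloor b/(2\ln2)\rfloor$ and $r=2s\ln2\le b$. Create one user for each triple $(u,v,w)$, with $q_k=r_k=r$. Create one subchannel for each element of the second and third sets. For each element $u$ of the first set, create $\deg(u)-1$ dummy subchannels. Add further subchannels until $N$ is prime and (2) holds.

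User $(u,v,w)$ has gain $1$ on $v$ and $w$, gain $(2^s+1)/2$ on the dummies of $u$, and gain $4^{-s}$ elsewhere.

If a perfect matching exists, its users take their two unit-gain subchannels and all other users take a dummy. Each pays $2(2^s-1)$, so $E^*\le2\Delta_0t(2^s-1)$.

In the other case, consider any allocation. For each $u$, select one of its users that holds no dummy of $u$. The selected users that hold both of their unit-gain subchannels form a matching. Hence at least $\delta_0t$ selected users hold at most one such subchannel. If that subchannel carries a load $x$, the user pays at least

$$
f(x)+4^s(r-x)\ge f(r)=4^s-1 .
$$

The ratio between the two cases is at least $\delta_0(2^s+1)/(2\Delta_0)>\delta_0e^{b/2}/(4\Delta_0)$. ∎

### B. Proof of Lemma 1

*Part 1.* Hoeffding's inequality for the real and imaginary parts gives $\Pr(|S_k(n)|^2>\Gamma)\le4e^{-\Gamma/4}=4N^{-3}$. There are at most $N^2$ pairs $(k,n)$.

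*Part 2.* On $\mathcal E$, the marginal energy of transmission is at least $1/(\Gamma\bar g_k)$. So a user with $c_k\le1/(\Gamma\bar g_k)$ never gains by offloading optional data. After the reduction, every unit of data costs at least $1/(\Gamma\bar g_k)$ wherever it is processed.

*Part 3.* Split each optimal load of a user into a mandatory and an optional part, measured in packets. The mandatory parts sum to $Q'_k$. The optional parts, together with the local share, sum to $Q''_k$.

In each of these two lists, replace every partial sum $z$ by $\lfloor z+U\rfloor$, with $U$ uniform on $[0,1)$. Each entry is rounded up or down and keeps its mean. Totals and zero entries are preserved.

A load $x$ thus becomes a random load of mean $x$ in some interval $[a,a+2\varepsilon]$ with $a\ge0$. The expected value of $f$ at this load is at most

$$
f(a)+(x-a)e^{a+2\varepsilon}\le e^{2\varepsilon}f(x).
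$$

The expected local energy is unchanged. ∎

### C. Proof of Lemma 2

Add a coordinate $m_0$ that counts local packets, with $v_0=(0,1)$ and $w_0=0$. Plans are then the nonnegative integer solutions of $\sum_jm_jv_j=(Q'_k,Q''_k)$.

The difference $m'-m$ of two plans defines a zero-sum list, containing $|m'_j-m_j|$ copies of $\pm v_j$. By the Steinitz lemma, vectors in $\mathbb R^2$ of sup norm at most $B$ that sum to zero can be ordered so that all partial sums have sup norm at most $2B$. The proof in [16] finds this order by linear programming.

The partial sums take at most $P$ values. We can therefore repeatedly delete a zero-sum run of length at most $P$. This gives

$$
m'-m=\sum_ie_i,\qquad\|e_i\|_1\le P,
$$

where each $e_i$ agrees in sign with $m'-m$ in every coordinate. Adding any subset of the $e_i$ to $m$ gives a plan. By Cauchy–Schwarz,

$$
\sum_i(w\cdot e_i)^2\le P\sum_jw_j^2|m'_j-m_j|\le P\sum_jw_j^2(m_j+m'_j). \tag{4}
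$$

Write $\bar m=\sum_t\mu_tm^{(t)}$ as a convex combination of plans, and merge these plans one at a time. Suppose the current plan $m$ has weight $M=\sum_{s<t}\mu_s$, and let $m'=m^{(t)}$. Add each $e_i$ to $m$ independently with probability $\mu_t/(M+\mu_t)$. Give the result the weight $M+\mu_t$.

The weighted sum of the remaining plans is a martingale from $\bar m$ to the final plan. In direction $w$, its increment has conditional variance $M\mu_t\sum_i(w\cdot e_i)^2$. Now use (4), together with $\mathbb E[Mm_j]\le\bar m_j$ and $M\le1$. The total variance is at most

$$
P\sum_jw_j^2\sum_t\mu_t\big(\bar m_j+m^{(t)}_j\big)=2P\sum_jw_j^2\bar m_j .\qquad∎
$$

### D. Proof of Proposition 1

Ignore formats with $\bar m_j=0$, which are never drawn. For one draw of the plans, put

$$
\nu_{jn}=y_{jn}/\bar m_j\le\alpha,\qquad \ell_n=\sum_jm_j\nu_{jn}.
$$

Then $\mathbb E\ell_n\le1$. Lemma 2 and independence across users give

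$$
\operatorname{Var}\ell_n\le2P\sum_j\nu_{jn}y_{jn}\le2P\alpha,\qquad \mathbb Em_j^2\le(\bar m_j+P)^2 .
$$

Place the mass $m_j\nu_{jn}/\max\{1,\ell_n\}$ of format $j$ on subchannel $n$, and let the rest float. The fraction removed from $n$ by this scaling is at most $|\ell_n-\mathbb E\ell_n|$. By Cauchy–Schwarz and $\sum_n\nu_{jn}\le1$, the expected mass of format $j$ removed is at most $(\bar m_j+P)\sqrt{2P\alpha}$.

Let $U$ be the objective of P2 at this placement. By (3),

$$
\mathbb EU\le Z+\sqrt{2P\alpha}\,(1+PJ)L^2\sum_k\frac{r_k}{G_k}\le Z+L^3\sqrt\alpha\sum_k\frac{r_k}{G_k}.
$$

Chebyshev's inequality gives $\Pr\big(\sum_jm_j>(1-\lambda)N\big)\le2P/(\lambda^2N)$. Together with Markov's inequality, this shows that with probability at least $\varepsilon/4$, both $U\le(1+\varepsilon)\mathbb EU$ and $\sum_jm_j\le(1-\lambda)N$.

For fixed integer $m$, the constraints $y\ge0$, $\sum_ny_{jn}\le m_j$ and $\sum_jy_{jn}\le1$ define an integral bipartite polytope. So some integral placement has objective at most $U$.

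Now place its floating blocks one at a time. More than $\lambda N$ subchannels are free each time, so a block of user $k$ obtains a gain of at least $G_k$. The matching in Step 3 is at least as good as this assignment. The $N$ repetitions are independent, which gives the stated probability. ∎

### E. Proof of Proposition 2

Draw an allocation from the given distribution and modify it in three steps. A fourth step averages the result.

*Step 1: free some subchannels.* With probability $1-p$, do nothing. Otherwise, pair up each user's blocks, leaving at most one unpaired. Merge every pair of total load at most $b_1$ onto its subchannel of smaller $h$. Since $f(x+x')\le e^{b_1}(x+x')$, this multiplies the $h$-energy by at most $e^{b_1}$.

If there were $s\le N$ blocks, there are at least $(s-K)/2$ pairs. At most $bN/b_1$ of them are too large to merge. So the number of blocks after merging is at most

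$$
\frac{s+K}2+\frac{\kappa N}4\le\Big(1-\frac\kappa4\Big)N .
$$

After this step, the expected $h$-energy is at most $(1+\varepsilon)Y$. The expected number of blocks is at most $(1-3\lambda)N$.

*Step 2: split some blocks.* Consider each block that belongs to a weak user or has load above $x_{\max}$. Repack it greedily into floating blocks of load at most $b_2$, all but the last having load at least $b/\lambda$. By (2), this adds at most $\lambda N$ blocks in total.

An original block of load $x$ now costs at most $e^{b_2}x/G_k$. For weak users, these costs sum to at most the second term of the claimed bound. For other users $x>x_{\max}$, and hence

$$
\frac{f(x)}x\ge\frac{L^2-1}{2\ln L}\ge\frac{e^{b_2}\Gamma}{\tau}.
$$

It follows that $e^{b_2}x/G_k\le f(x)/(\Gamma\bar g_k)\le f(x)h_{kn}$, so their cost does not increase.

*Step 3: leave the fades.* The blocks still placed belong to users that are not weak. Let such a block float if $g_{kn}<G_k$. Whether or not it floats, it costs $f(x)/\max\{g_{kn},G_k\}\le f(x)h_{kn}$.

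*Step 4: average.* All loads are now at most $x_{\max}$, so each user has a plan. Let $\bar m$ be the vector of expected block counts. Let $y_{jn}$ be the probability that a block of format $j$ is placed on $n$. Every constraint of P2 holds except possibly $y_{jn}\le\alpha\bar m_j$. Also, $y_{jn}\le\pi_{kn}$ for $j\in\mathcal F_k$.

For each $j$, at most $1/\alpha$ entries exceed $\alpha\bar m_j$. Set these entries to zero. By Cauchy–Schwarz, this makes an additional mass of at most $\|\pi_k\|_2/\sqrt\alpha$ float. By (3), the extra cost for user $k$ is at most

$$
JL^2\min\{r_k,x_{\max}\}\frac{\|\pi_k\|_2}{\sqrt\alpha\,G_k}.
$$

Finally, $\min\{r_k,x_{\max}\}\,Q_k\le r_k(2+x_{\max}/\varepsilon)$ and $J(2+x_{\max}/\varepsilon)\le L$. This gives the third term. ∎

### F. Proof of Proposition 3

Put $\delta=L^{-1/10}$, and define $\rho=e^{-t}$ by $1-\rho^2=L^{-9/10}$. Obtain $\theta'$ from $\theta$ by adding independent $\mathcal N(0,2t)$ variables modulo $2\pi$. The pair $(\theta,\theta')$ is exchangeable.

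We use hypercontractivity of the heat semigroup on the circle [17], [18], which holds on products of circles with the same constant. It states that, for bounded $F\ge0$,

$$
\mathbb E\big[\mathbb E(F(\theta')\mid\theta)^2\big]\le\big(\mathbb EF^{1+\rho^2}\big)^{2/(1+\rho^2)}. \tag{5}
$$

Given $\theta'$, choose $X$ uniformly among the packet allocations attaining $V(\theta')$, conditionally independently of $\theta$. The set of packet allocations is finite and does not depend on the phases.

*The allocation $X$ is scattered.* Let $F_{kn}(\theta')\in[0,1]$ be the conditional probability that user $k$ uses $n$ in $X$. The map $\theta'_{kd}\mapsto\theta'_{kd}-2\pi d/N$ preserves the law of the phases and cyclically shifts the subchannels. Hence $\mathbb EF_{kn}$ does not depend on $n$, and so it is at most $Q_k/N$.

Define

$$
\hat\pi_{kn}=\mathbb E(F_{kn}(\theta')\mid\theta),\qquad \xi_k=\frac{\|\hat\pi_k\|_2}{Q_k},\qquad \gamma=\frac{1-\rho^2}{1+\rho^2}.
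$$

Then $L^{-9/10}/2\le\gamma\le1$, and (5) gives

$$
\mathbb E\xi_k^2\le Q_k^{-2}N(Q_k/N)^{1+\gamma}\le N^{-\gamma}\le\exp(-L^{1/10}/2).
$$

*The allocation $X$ is good for $\theta$.* Fix $k$ and $n$. Let $S$ and $S'$ be the values of $S_k(n)$ at $\theta$ and $\theta'$. Given $\theta'$, the variables $e^{\mathrm i\theta_{kd}}-\rho e^{\mathrm i\theta'_{kd}}$ are independent and centered, with second moment $1-\rho^2$. Therefore

$$
\mathbb E\big(|S-\rho S'|^2\mid\theta'\big)=1-\rho^2 .
$$

Put $u=\max\{|S|,\sqrt\tau\}$ and $u'=\max\{|S'|,\sqrt\tau\}$. Then $u\ge\rho u'-|S-\rho S'|$. So $u\ge(\rho-\delta)u'$, except with conditional probability at most $(1-\rho^2)/(\delta u')^2$. Since $u^2\ge\tau$ always,

$$
\mathbb E(u^{-2}\mid\theta')\le\Big[\frac1{(\rho-\delta)^2}+\frac{1-\rho^2}{\delta^2\tau}\Big]\frac1{u'^2}=\frac{1+O(\delta)}{u'^2}.
$$

In other words, $\mathbb E(h_{kn}(\theta)\mid\theta')\le(1+O(\delta))\,h_{kn}(\theta')$.

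Let $Y$ be the $h$-energy of $X$ at $\theta$. By linearity,

$$
\mathbb E(Y\mid\theta',X)\le(1+O(\delta))V(\theta').
$$

For a fixed instance, all $h$-energies are bounded above and away from zero. The variables $V(\theta)$ and $V(\theta')$ have the same law. Jensen's inequality therefore gives

$$
\mathbb E\ln\frac Y{V(\theta)}=\mathbb E\ln\frac Y{V(\theta')}=O(\delta).
$$

Since $Y\ge V(\theta)$, Markov's inequality gives $\Pr(Y>e^\varepsilon V(\theta))=O(\delta)$.

Thus, outside a set of phases of probability $O(\delta)$, the event $Y\le e^\varepsilon V(\theta)$ has conditional probability at least $1/2$ given $\theta$. Take the law of $X$ given $\theta$ and this event. Its marginals satisfy $\pi_{kn}\le2\hat\pi_{kn}$. ∎

### G. Proof of Lemma 3

We first prove an elementary discrete estimate in the spirit of Turán's lemma for exponential sums.

**Lemma 4.** *For every $\beta\in(0,1)$ there are $\omega$ and $\eta\in(0,1]$ with the following property. Let $s\le39$, and let $d_1,\dots,d_s\in\mathbb Z_N$ have pairwise differences of order at least $\omega$. Then, for any complex $z_1,\dots,z_s$, all but at most $\beta N$ values of $n$ satisfy*

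$$
\Big|\sum_iz_i\chi(nd_i)\Big|\ge\eta\max_i|z_i| .
$$

*Proof.* Choose $\nu\in(0,1)$ and $\omega$ with $39(\nu+1/\omega)\le\beta^{2^{38}}$, and put $\eta=(\nu/2)^{38}$. We may assume $s\ge2$ and $|z_1|=\max_i|z_i|=1$. Let $A$ be the set where the inequality fails, and let $\beta'$ be its density.

Choose $n,t_2,\dots,t_s$ independently and uniformly. By repeated Cauchy–Schwarz, with probability at least $\beta'^{\,2^{s-1}}$ all points $n+\sum_{i\in I}t_i$, for $I\subseteq\{2,\dots,s\}$, lie in $A$.

Let $T_t$ denote translation by $t$. The operator $\prod_{i\ge2}(T_{t_i}-\chi(t_id_i))$ annihilates every term of the sum except the first. On the above event it follows that

$$
\prod_{i\ge2}\big|\chi(t_i(d_1-d_i))-1\big|<2^{s-1}\eta\le\nu^{s-1}.
$$

So some factor is below $\nu$. Each $\chi(t_i(d_1-d_i))$ is uniform on a group of at least $\omega$ roots of unity. A given factor is therefore below $\nu$ with probability at most $\nu+1/\omega$. Hence $\beta'^{\,2^{38}}\le39(\nu+1/\omega)$, and $\beta'\le\beta$. ∎

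Drop the index $k$. Apply Lemma 4 with $\beta=\lambda/4$ to obtain $(\omega_1,\eta_1)$. Apply it with $\beta_2=\lambda^3/156$ to obtain $(\omega_2,\eta_2)$. Put

$$
\epsilon_0=\frac{\lambda\eta_1^2}{2592},\qquad \Omega=\max\Big\{\omega_1,\ \omega_2,\ \frac{39}{\epsilon_0},\ \frac{234\,\omega_2^2}{\epsilon_0\beta_2}\Big\}.
$$

*Case 1: the taps outside the 39 strongest have total power at most $\epsilon_0$.* Keep those of the 39 strongest taps that have power at least $1/\Omega$. One of them has magnitude at least $1/9$. By nonresonance and Lemma 4, their sum has modulus at least $\eta_1/9$ outside at most $\lambda N/4$ subchannels.

The other taps have total power at most $2\epsilon_0$. By Parseval's identity, their sum has modulus at least $\eta_1/18$ on at most $\lambda N/4$ subchannels. Thus $G\ge\bar g\eta_1^2/324$ for all phases, which implies the claim.

*Case 2: that power exceeds $\epsilon_0$.* Deal the taps, in decreasing order of power, cyclically into 39 piles. Each pile has power at least $\epsilon_0/39$. Arrange the piles into 13 groups of three.

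Within a group, draw delays $d_1,d_2,d_3$ independently, one from each pile, with probabilities proportional to power. A difference can have order below $\omega_2$ only if one of its two taps has power below $1/\Omega$. At most $\omega_2^2$ elements of $\mathbb Z_N$ have order below $\omega_2$. So the probability that some difference has such an order is at most $6\cdot39\,\omega_2^2/(\epsilon_0\Omega)\le\beta_2$.

Draw $n_1,n_2,n_3$ independently and uniformly, and let $\Delta=\det(\chi(n_id_l))_{i,l\le3}$. Suppose all three differences have order at least $\omega_2$. Apply Lemma 4 first to the leading $2\times2$ minor, as a function of $n_2$. Then apply it to $\Delta$, as a function of $n_3$, where that minor is one of the coefficients. Altogether,

$$
\Pr(|\Delta|<\eta_2^2)\le3\beta_2 .
$$

Call $(n_1,n_2,n_3)$ *good* if, in each of the 13 groups, $|\Delta|\ge\eta_2^2$ with conditional probability at least $1/2$. By Markov's inequality, the fraction of triples that are not good is at most $13\cdot6\beta_2=\lambda^3/2$.

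Fix a good triple and put $u_d=(\chi(n_id))_{i\le3}\in\mathbb C^3$. For each group, the matrix $\Sigma=\sum_{d\in\text{group}}a_d^2u_du_d^*$ has trace at most $3$. The Cauchy–Binet formula gives

$$
\det\Sigma\ge\tfrac12(\epsilon_0/39)^3\eta_2^4 .
$$

Hence the least eigenvalue of $\Sigma$ is at least a constant $\mu>0$ depending only on $\lambda$.

The vector $(S(n_i))_{i\le3}$ has characteristic function $\prod_dJ_0(a_d|\langle z,u_d\rangle|)$ for $z\in\mathbb C^3$. The Bessel function satisfies $|J_0(y)|\le(1+cy^2)^{-1/4}$ for an absolute constant $c>0$. Apply $\prod_i(1+s_i)\ge1+\sum_is_i$, valid for $s_i\ge0$, within each group. The characteristic function is then bounded in modulus by

$$
(1+c\mu\|z\|^2)^{-13/4},
$$

which is integrable on $\mathbb R^6$. The vector therefore has a bounded density, and

$$
\Pr\big(|S(n_i)|^2<x\text{ for }i=1,2,3\big)\le C'x^3,
$$

with $C'$ depending only on $\lambda$.

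If $G<x\bar g$, at least $\lambda N$ subchannels have $|S(n)|^2<x$. Then at least $\lambda^3N^3/2$ good triples consist of such subchannels. Markov's inequality gives $\Pr(G<x\bar g)\le2C'x^3/\lambda^3$. ∎
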